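\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{examples}{Examples}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Zs}{\mathcal{Z}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hrk}{hrk}
\DeclareMathOperator{\trk}{trk}

\begin{document}
\title{Carlsson's conjecture for flag moment-angle complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
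\maketitle

\begin{abstract}
We study free actions of $(\Z/p)^r$ on a $2$-connected finite complex
with torsion-free loop homology. We show that if the action is trivial
on rational cohomology, then $r$ is at most the regularity of the
mod~$p$ loop homology algebra. For the moment-angle complex $\Zs_K$ of
a flag complex $K$, this regularity is the projective dimension of the
face ring. As an application we prove Carlsson's conjecture for all
such actions on $\Zs_K$ at every prime, and for all free actions when
$p$ is large. We also obtain Halperin's conjecture for arbitrary
almost free torus actions on $\Zs_K$ and on its partial quotients, and
we find the toral rank exactly when $K$ is Cohen--Macaulay. The
earlier results of Ustinovsky and of Cao and L\"u concern subgroups of
the standard torus acting on $\Zs_K$. The general conjectures, for odd
primes and for tori, are not settled here.
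\end{abstract}

\section{Full subcomplexes}
In this section we bound the cohomology rank of a moment-angle complex
from below in terms of its face ring.

Let $K$ be a simplicial complex on $[m]=\{1,\dots,m\}$ in which every
element of $[m]$ is a vertex. For $J\subset[m]$ we denote by $K_J$ the
full subcomplex on $J$. The complex $K$ is \emph{flag} if every set of
pairwise adjacent vertices is a face. The \emph{moment-angle complex}
is
$$\Zs_K=\bigcup_{\sigma\in K}(D^2)^\sigma\times(S^1)^{[m]\setminus\sigma}
\subset(D^2)^m.$$
It is a $2$-connected finite complex. For a field $\kk$ we write
$\hrk(X,\kk)=\sum_i\dim H^i(X;\kk)$. Then
\begin{equation}\label{hochster}
\hrk(\Zs_K,\kk)=\sum_{J\subset[m]}\dim\widetilde H_*(K_J;\kk),
\end{equation}
where $\widetilde H_{-1}(K_\varnothing;\kk)=\kk$. For these facts see
\cite[Ch.~3, 4]{BP}.

\begin{definition}
We set
$$\pd_\kk K=\max\{\,|J|-q\ :\ \widetilde H_{q-1}(K_J;\kk)\ne0\,\}.$$
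By Hochster's formula this is the projective dimension of the face
ring $\kk[K]$ over $\kk[x_1,\dots,x_m]$.
\end{definition}

\begin{examples}\
\begin{itemize}
\item If $K$ has dimension $n-1$, then $\pd_\kk K\ge m-n$. Equality
holds exactly when $K$ is Cohen--Macaulay over $\kk$, for instance when
$K$ is a triangulated sphere.
\item If $K$ is the boundary of the $n$-dimensional cross-polytope,
then $K$ is flag, $\Zs_K=(S^3)^n$ and $\pd_\kk K=n$.
\end{itemize}
\end{examples}

The next estimate follows from a theorem of Brun and R\"omer \cite{BR}.
We include a short proof. Its second case is an algebraic form of the
Mayer--Vietoris estimate used by Ustinovsky \cite{U}.

\begin{lemma}\label{rank}
For every $K$ and every field $\kk$ we have
$\hrk(\Zs_K,\kk)\ge2^{\pd_\kk K}$.
\end{lemma}
\begin{proof}
By an \emph{$m$-complex} we mean a finite-dimensional chain complex $C$
over $\kk$ with a homogeneous basis in which each element $e$ has a
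support $\sigma(e)\subset[m]$. We require that $|\sigma(e)|\le\deg e$,
and that $\partial e$ involve only basis elements whose supports lie in
$\sigma(e)$. Let $C_J$ be the subcomplex spanned by the elements with
support in $J$, and put $b(C)=\sum_{J\subset[m]}\dim H_*(C_J)$. We
claim that
\begin{equation}\label{claim}
H_q(C)\ne0\quad\Longrightarrow\quad b(C)\ge2^{m-q}.
\end{equation}
For $m=0$ this holds because $q\ge0$. Let $m\ge1$. Consider two
$(m-1)$-complexes: $C'=C_{[m-1]}$, and $C''$, which is $C$ with $m$
removed from all supports. Then $b(C)=b(C')+b(C'')$ and
$H_q(C'')\ne0$.

If $H_q(C')\ne0$, then both summands are at least $2^{m-1-q}$ by
induction.

If $H_q(C')=0$, then $H_q(C/C')\ne0$. Every basis element of $C/C'$
has $m$ in its support. Removing $m$ from the supports and lowering the
degrees by one, we get an $(m-1)$-complex $Q$ with $H_{q-1}(Q)\ne0$. Up
to this shift $Q_J=C''_J/C'_J$. The long exact sequences and the
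induction hypothesis give
$$b(C')+b(C'')\ge b(Q)\ge2^{(m-1)-(q-1)}.$$
This proves \eqref{claim}.

Now choose $J$ and $q$ with $\widetilde H_{q-1}(K_J;\kk)\ne0$ and
$|J|-q=\pd_\kk K$. Apply \eqref{claim} to the augmented chain complex of
$K_J$, in which a face has degree equal to its number of vertices, and
use \eqref{hochster}.
\end{proof}

\section{Loop homology and free models}
Let $X$ be a $2$-connected finite $CW$-complex. The Pontryagin algebra
$U=H_*(\Omega X;\kk)$ is connected and vanishes in degree~$1$.

\begin{definition}
The \emph{loop regularity} of $X$ over $\kk$ is
$$\reg_\kk X=\sup\{\,j-q\ :\ \Tor^U_q(\kk,\kk)_j\ne0\,\},$$
where $j$ is the internal degree.
\end{definition}

\begin{lemma}\label{flag}
Let $K$ be flag. Then $\reg_\kk\Zs_K=\pd_\kk K$ for every field $\kk$,
and $H_*(\Omega\Zs_K;\Z)$ is torsion-free.
\end{lemma}
\begin{proof}
Vylegzhanin \cite{V} proved that for flag $K$, any field $\kk$ and
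$U=H_*(\Omega\Zs_K;\kk)$ one has
$$\Tor^U_q(\kk,\kk)_j\cong\bigoplus_{|J|=j}\widetilde H_{q-1}(K_J;\kk).$$
This gives the first statement. The reciprocal of the Hilbert series of
$U$ is
$$\sum_{q,j}(-1)^q\dim\Tor^U_q(\kk,\kk)_j\,t^j.$$
It depends only on the Euler characteristics of the complexes $K_J$, so
it does not depend on $\kk$. The groups $H_j(\Omega\Zs_K;\Z)$ are
finitely generated, and therefore they have no torsion.
\end{proof}

For the rest of the section we assume that $H_*(\Omega X;\Z)$ is
torsion-free. Let $A=C^*(X;\Z)$ be the singular cochain algebra. We use
its standard minimal free model. This is a quasi-isomorphism of
differential graded algebras
$$\mu\colon(TV,d)\longrightarrow A,\qquad
V=\bigoplus_{n\ge3}V^n,\quad V^n=\Hom(H_{n-1}(\Omega X;\Z),\Z),$$
where $TV$ is the tensor algebra, $d(V)$ consists of words of length at
least two, and the quadratic part $\delta$ of $d$ is dual to the
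Pontryagin product. To obtain it, give $H_*(\Omega X;\Z)$ its minimal
$A_\infty$-structure \cite{Ka} and dualise the bar construction. The bar
construction of $C_*(\Omega X)$ is equivalent to the coalgebra $C_*(X)$,
see \cite{FHT}.

We give the elements of $V^n$ the \emph{weight} $n-2$ and extend the
weight additively to words. A word of length $w$ and degree $N$ then has
weight $N-2w$. Let $T_i$ be the span of the words of weight $i$, and put
$T_{\le i}=T_0\oplus\dots\oplus T_i$. Each $T_i$ is free of finite rank,
and $T_0=\Z$. The derivation $\delta$ lowers the weight by exactly one,
and $d-\delta$ lowers it by more.

The complex $(TV\otimes\kk,\delta)$ is dual to the reduced bar
construction of $U$. A word of length $q$ and internal degree $j$ has
degree $j+q$ and weight $j-q$. Hence
\begin{equation}\label{vanishing}
H(TV\otimes\kk,\delta)\ \text{ vanishes in all weights greater than }
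\reg_\kk X.
\end{equation}

The next lemma shows that the weight filtration is compatible with a
finite group action, even if the action has no fixed point.

\begin{lemma}\label{model}
Let a finite group $G$ act on $X$, trivially on $H^*(X;\Q)$. Then there
are a $\Z$-free differential graded algebra $F\supset TV$ with a
$G$-action, an equivariant quasi-isomorphism $\varphi\colon F\to A$
extending $\mu$, and a filtration
$$0=F_{-1}\subset F_0\subset F_1\subset\cdots,\qquad
\textstyle\bigcup_iF_i=F,$$
by $G$-subcomplexes with $\Z$-free quotients and $T_{\le i}\subset F_i$,
with the following property. For each $i$ the map
$T_i\to F_i/F_{i-1}$ has a left inverse
$$\pi_i\colon F_i/F_{i-1}\longrightarrow T_i$$
which is an equivariant quasi-isomorphism. Here $T_i$ has zero
differential and trivial action.
\end{lemma}
\begin{proof}
Let $(P,\partial)$ be a free $\Z G$-resolution of $\Z$, placed in degrees
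$\le0$, with $P^0=\Z G$. Let $e\in P^0$ be the identity element. Put
$F=T(V\otimes P)$, where $G$ acts trivially on $V$ and diagonally on
words. We embed $TV$ in $F$ by $v\mapsto v\otimes e$. All elements of
$V^n\otimes P$ get weight $n-2$, and $F_i$ is the span of the words of
weight at most $i$.

We construct $d$ and $\varphi$ on the generators by induction on the
weight. They will be equivariant, they will agree with $d$ and $\mu$ on
$TV$, and $d$ will equal $\partial$ on each generator modulo terms of
lower weight. The last condition gives the maps $\pi_i$: apply the
augmentation $P\to\Z$ to every letter. They are quasi-isomorphisms by
the K\"unneth formula.

Suppose that $d$ and $\varphi$ are defined on the generators of weight
at most $i$, and hence on $F_i$. For $i=0$ there is nothing to define.
The generators of weight $i+1$ form the complex $V^n\otimes P$, where
$n=i+3$. Let $C$ be the cone of $\varphi\colon F_i\to A$:
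$$C^s=A^s\oplus F_i^{s+1},\qquad d(a,b)=(da-\varphi b,\,-db).$$

The inclusion $T_{\le i}\to F_i$ is a quasi-isomorphism, because it is
one on each quotient of the filtration. Since $\mu$ is also a
quasi-isomorphism, $H^*(C)\cong H^*(TV/T_{\le i})$. A word of weight at
least $i+1$ has degree at least $n$, with equality only for the elements
of $V^n$. These are cocycles in $TV/T_{\le i}$. Therefore
\begin{equation}\label{cone}
H^s(C)=0\ \text{ for }s<n,\qquad H^n(C)\cong V^n.
\end{equation}

The group $G$ acts trivially on $H^*(A)\otimes\Q$ and on the cohomology
of each $F_j/F_{j-1}$ with $j\le i$. Rational representations of $G$ are
semisimple, so the long exact sequences show that $G$ acts trivially on
$H^*(C)\otimes\Q$. By \eqref{cone} the group $H^n(C)$ is torsion-free.
Hence $G$ acts trivially on $H^n(C)$.

For $v\in V^n$ we have $dv\in T_{\le i}$, and $(\mu v,dv)$ is a cocycle
in $C^n$. Put $f(v\otimes e)=(\mu v,dv)$ and extend $f$ equivariantly to
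$V^n\otimes P^0$. Since the action on $H^n(C)$ is trivial, $f$ sends
$\partial(V^n\otimes P^{-1})$ to coboundaries. The modules
$V^n\otimes P^{-s}$ are free over $\Z G$, and $H^s(C)=0$ for $s<n$. So
$f$ extends to an equivariant chain map
$$f=(f_0,f_1)\colon V^n\otimes P\longrightarrow C.$$
For $x\in V^n\otimes P$ we define
$$dx=\partial x+f_1(x),\qquad\varphi(x)=f_0(x).$$
The equation $f\partial=df$ says that $d^2x=0$ and $\varphi dx=d\varphi x$.
On $v\otimes e$ these formulae give $dv$ and $\mu v$. This completes the
induction.

The inclusion $TV\to F$ is a union of quasi-isomorphisms, and $\varphi$
extends $\mu$. Hence $\varphi$ is a quasi-isomorphism.
\end{proof}

\section{Carlsson's conjecture}
From now on $p$ is a prime. All actions are continuous, and they need
not be cellular.

\begin{conjecture}[Carlsson, \cite{C86}]
If $(\Z/p)^r$ acts freely on a finite $CW$-complex $X$, then
$$\hrk(X,\F_p)\ge2^r.$$
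\end{conjecture}

For $p=2$ this was recently proved by VandeBogert \cite{VB}. For odd $p$
the corresponding statement about complexes of free modules is false, as
Iyengar and Walker showed \cite{IW}. The conjecture itself is known for
products of spheres of equal dimension by Carlsson \cite{C82} and Adem
and Browder \cite{AB}, and for arbitrary products of spheres and large
$p$ by Hanke \cite{Han}. For moment-angle complexes, the bound for
subgroups of the standard torus $T^m$ comes from \cite{CL,U}. Our aim is
to bound the rank of an action which has no relation to $T^m$.

\begin{theorem}\label{main}
Let $X$ be a $2$-connected finite $CW$-complex such that
$H_*(\Omega X;\Z)$ is torsion-free. If $G=(\Z/p)^r$ acts freely on $X$
and trivially on $H^*(X;\Q)$, then
$$r\le\reg_{\F_p}X.$$
\end{theorem}

We need a general lemma. It goes back to Carlsson \cite{C83}; see also
\cite{AP,ABIM}. Put $\kk=\F_p$, and for a complex $M$ of $\kk G$-modules
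write $H^*(G;M)=\Ext^*_{\kk G}(\kk,M)$.

\begin{lemma}\label{length}
Let $G=(\Z/p)^r$, and let $0=M_{-1}\subset M_0\subset\dots\subset M_\ell=M$
be complexes of $\kk G$-modules. Suppose that each $M_i/M_{i-1}$ is
quasi-isomorphic to a finite direct sum of shifts of $\kk$, and that
$H^*(G;M)$ is non-zero and finite-dimensional. Then $r\le\ell$.
\end{lemma}
\begin{proof}
The algebra $H^*(G;\kk)$ is a free module over a polynomial subalgebra
$\kk[\zeta_1,\dots,\zeta_r]$ with $\deg\zeta_s=2$. We define objects
$L_0=\kk,L_1,\dots,L_r$ of the derived category by exact triangles
$$L_s\longrightarrow L_{s-1}\xrightarrow{\ \zeta_s^{N_s}\ }L_{s-1}[2N_s].$$
By induction each $H^*(G;M\otimes L_{s-1})$ is finite-dimensional, and we
choose $N_s\ge1$ so that $\zeta_s^{N_s}$ annihilates it. Then all the maps
$H^*(G;M\otimes L_s)\to H^*(G;M\otimes L_{s-1})$ are surjective. In
particular
\begin{equation}\label{onto}
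H^*(G;M\otimes L_r)\longrightarrow H^*(G;M)\quad\text{is non-zero.}
\end{equation}

On the other hand, $\zeta_1^{N_1},\dots,\zeta_r^{N_r}$ is a regular
sequence on $H^*(G;\kk)$. By induction $H^*(G;L_s)$ is a shift of
$H^*(G;\kk)/(\zeta_1^{N_1},\dots,\zeta_s^{N_s})$, and the map
$H^*(G;L_s)\to H^*(G;L_{s-1})$ is zero. It remains zero after we tensor
$L_s\to L_{s-1}$ with $M_i/M_{i-1}$. Hence the image of
$$H^*(G;M_i\otimes L_s)\longrightarrow H^*(G;M_i\otimes L_{s-1})$$
lies in the image of $H^*(G;M_{i-1}\otimes L_{s-1})$. If $r\ge\ell+1$, we
can apply this $\ell+1$ times, starting from $i=\ell$ and $s=r$. Since
$M_{-1}=0$, this contradicts \eqref{onto}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\ell=\reg_\kk X$ is finite. Take $F$ and $\varphi$
from Lemma \ref{model}. The complexes involved are torsion-free, so
$$\varphi\otimes\kk\colon F\otimes\kk\longrightarrow
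A\otimes\kk=C^*(X;\kk)$$
and the maps $\pi_i\otimes\kk$ are equivariant quasi-isomorphisms. The
first page of the spectral sequence of the filtration $F_i\otimes\kk$ is
$(TV\otimes\kk,\delta)$.

Choose a graded subspace $Q\subset T_\ell\otimes\kk$ complementary to
$\delta(T_{\ell+1}\otimes\kk)$. Let $M$ be the preimage of $Q$ under the
map $F_\ell\otimes\kk\to T_\ell\otimes\kk$ induced by $\pi_\ell$. The
target of this map has zero differential and trivial action, so $M$ is a
$G$-subcomplex. Put $M_i=F_i\otimes\kk$ for $i<\ell$ and $M_i=M$ for
$i\ge\ell$. The quotient $M_i/M_{i-1}$ is equivariantly quasi-isomorphic
to $T_i\otimes\kk$ for $i<\ell$, and to $Q$ for $i=\ell$.

On the first pages of the spectral sequences the inclusion
$M\to F\otimes\kk$ induces the inclusion
$$(T_{\le\ell-1}\otimes\kk)\oplus Q\longrightarrow TV\otimes\kk.$$
By \eqref{vanishing} and the choice of $Q$, this is a quasi-isomorphism
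with respect to $\delta$. Both filtrations are exhaustive and bounded
below. Hence $M\to F\otimes\kk$ is a quasi-isomorphism.

Since the action is free, we obtain
$$H^*(G;M)\cong H^*(G;C^*(X;\kk))\cong H^*(X/G;\kk).$$
The space $X/G$ is compact and locally homeomorphic to $X$, so it is a
Euclidean neighbourhood retract. Thus $H^*(G;M)$ is non-zero and
finite-dimensional, and Lemma \ref{length} gives $r\le\ell$.
\end{proof}

We now apply this to moment-angle complexes.

\begin{theorem}\label{carlsson}
Let $K$ be a flag complex and let $(\Z/p)^r$ act freely on $\Zs_K$.
Suppose that one of the following conditions holds:
\begin{itemize}
\item[(a)] the action on $H^*(\Zs_K;\Q)$ is trivial;
\item[(b)] $p$ is odd and the action on $H^*(\Zs_K;\F_p)$ is trivial;
\item[(c)] $p>1+\max_i\dim H^i(\Zs_K;\Q)$.
\end{itemize}
Then
$$r\le\pd_{\F_p}K\qquad\text{and}\qquad\hrk(\Zs_K,\F_p)\ge2^r.$$
\end{theorem}
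\begin{proof}
In case (a) combine Theorem \ref{main} with Lemmas \ref{flag}
and~\ref{rank}.

In case (b) the action on the lattice $H^i(\Zs_K;\Z)/\text{torsion}$ is
trivial modulo $p$. For odd $p$, an integer matrix of finite order which
is congruent to the identity modulo $p$ is the identity. So (a) holds.

In case (c) the condition (a) holds because a non-trivial rational
representation of $\Z/p$ has dimension at least $p-1$.
\end{proof}

The same bound applies to tori. An action is \emph{almost free} if all
its isotropy groups are finite. Let $\trk X$ be the largest rank of a
torus acting almost freely on $X$. Halperin's toral rank conjecture
\cite{Hal} states that $\hrk(X,\Q)\ge2^{\trk X}$.

\begin{theorem}\label{halperin}
Let $K$ be a flag complex of dimension $n-1$ on $[m]$. Let $H\subset T^m$
be a subtorus of rank $k\ge0$ acting freely on $\Zs_K$, and put
$X=\Zs_K/H$. Then
$$m-n-k\le\trk X\le\pd_\Q K-k\qquad\text{and}\qquad
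\hrk(X,\Q)\ge2^{\trk X}.$$
In particular, if $K$ is Cohen--Macaulay over $\Q$, then $\trk X=m-n-k$.
\end{theorem}
\begin{proof}
Let $T^r$ act almost freely on $X$. The space $X$ is a simply connected
compact polyhedron, and $H^3(BT^r;\Z)=0$. So the restriction
$H^2(X_{T^r};\Z)\to H^2(X;\Z)$ from the Borel construction is surjective.
By the lifting theorem of Hattori and Yoshida \cite{HY}, the action lifts
to an action on the principal $H$-bundle $\Zs_K\to X$ which commutes
with $H$. Thus $T^r\times H$ acts almost freely on $\Zs_K$.

By the slice theorem and compactness, this action has finitely many
isotropy groups. Choose a prime $p$ which divides none of their orders
and for which no $K_J$ has $p$-torsion in homology. The subgroup
$(\Z/p)^{r+k}\subset T^r\times H$ acts freely. It acts trivially on
cohomology, since the torus is connected. Theorem \ref{carlsson} gives
$$r+k\le\pd_{\F_p}K=\pd_\Q K.$$
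By the Serre spectral sequence and Lemma \ref{rank},
$$2^k\hrk(X,\Q)\ge\hrk(\Zs_K,\Q)\ge2^{\pd_\Q K}\ge2^{r+k}.$$

It remains to bound $\trk X$ from below. The isotropy groups of $T^m$ on
$\Zs_K$ are the coordinate subtori $T^\sigma$, $\sigma\in K$, and they
have rank at most $n$. A vector space over $\Q$ is not a finite union of
proper subspaces. So we can enlarge $H$, one circle at a time, to a
subtorus $H'$ of rank $m-n$ which meets every $T^\sigma$ in a finite
group. Then $H'/H$ acts almost freely on $X$.
\end{proof}

\begin{remark}
Let $K$ be a flag triangulation of $S^{n-1}$ with $m$ vertices, for
example the dual of a flag simple polytope. The standard torus contains
a subtorus of rank $m-n$ acting almost freely, and its $p$-torsion
subgroup acts freely for large $p$. So for all large $p$ the largest rank
of an elementary abelian $p$-group acting freely on the manifold $\Zs_K$
is exactly $m-n$, and this is also its toral rank. For cross-polytopes,
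Theorem \ref{carlsson} recovers the bound $r\le n$ of \cite{C82} for
$(S^3)^n$.
\end{remark}

\begin{remark}
Two cases are left open. The first is an action, at a small prime, which
is non-trivial on rational cohomology. Then the quotients of the weight
filtration need not be trivial modules. The second is a complex $K$
which is not flag. There Lemma \ref{flag} is not available, and the loop
regularity can exceed $\pd_\kk K$: for the boundary of a triangle
$\Zs_K=S^5$, and the two numbers are $3$ and~$1$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AB} A.~Adem, W.~Browder, \emph{The free rank of symmetry of
$(S^n)^k$}, Invent. Math. 92 (1988).
\bibitem{AP} C.~Allday, V.~Puppe, \emph{Cohomological methods in
transformation groups}, Cambridge University Press, 1993.
\bibitem{ABIM} L.~Avramov, R.-O.~Buchweitz, S.~Iyengar, C.~Miller,
\emph{Homology of perfect complexes}, Adv. Math. 223 (2010).
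\bibitem{BR} M.~Brun, T.~R\"omer, \emph{Betti numbers of $\Z^n$-graded
modules}, Comm. Algebra 32 (2004).
\bibitem{BP} V.~Buchstaber, T.~Panov, \emph{Toric topology}, Math. Surveys
Monogr. 204, Amer. Math. Soc., 2015.
\bibitem{CL} X.~Cao, Z.~L\"u, \emph{M\"obius transform, moment-angle
complexes and Halperin--Carlsson conjecture}, J. Algebraic Combin. 35
(2012).
\bibitem{C82} G.~Carlsson, \emph{On the rank of abelian groups acting
freely on $(S^n)^k$}, Invent. Math. 69 (1982).
\bibitem{C83} G.~Carlsson, \emph{On the homology of finite free
$(\Z/2)^n$-complexes}, Invent. Math. 74 (1983).
\bibitem{C86} G.~Carlsson, \emph{Free $(\Z/2)^k$-actions and a problem in
commutative algebra}, Lecture Notes in Math. 1217, Springer, 1986.
\bibitem{FHT} Y.~F\'elix, S.~Halperin, J.-C.~Thomas, \emph{Adams' cobar
equivalence}, Trans. Amer. Math. Soc. 329 (1992).
\bibitem{Hal} S.~Halperin, \emph{Rational homotopy and torus actions},
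London Math. Soc. Lecture Note Ser. 93, 1985.
\bibitem{Han} B.~Hanke, \emph{The stable free rank of symmetry of products
of spheres}, Invent. Math. 178 (2009).
\bibitem{HY} A.~Hattori, T.~Yoshida, \emph{Lifting compact group actions in
fiber bundles}, Japan. J. Math. 2 (1976).
\bibitem{IW} S.~Iyengar, M.~Walker, \emph{Examples of finite free complexes
of small rank and small homology}, Acta Math. 221 (2018).
\bibitem{Ka} T.~Kadeishvili, \emph{On the homology theory of fibre spaces},
Russian Math. Surveys 35 (1980).
\bibitem{U} Yu.~Ustinovsky, \emph{Toral rank conjecture for moment-angle
complexes}, Math. Notes 90 (2011).
\bibitem{VB} K.~VandeBogert, \emph{Carlsson's conjecture and the generalized
total rank conjecture in characteristic two}, arXiv:2607.22844.
\bibitem{V} F.~Vylegzhanin, \emph{Pontryagin algebras and the LS-category of
moment-angle complexes in the flag case}, Proc. Steklov Inst. Math. 317
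(2022).
\end{thebibliography}
\end{document}
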